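# A dimension-free constant in the mean central limit theorem for every norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be independent mean zero random vectors in $\mathbb R^d$ whose sum $S$ has covariance $\Sigma$, and let $Z$ be centered normal with the same covariance. We show that, for every norm on $\mathbb R^d$, the vectors $S$ and $Z$ can be coupled so that
$$E\|S-Z\|\le 3\sum_{i=1}^n E\big[\|X_i\|\,\langle\Sigma^{-1}X_i,X_i\rangle\big].$$
For the Euclidean norm and $\Sigma=I$ the bound is $3\sum_i E|X_i|^3$, which removes the factor $\log d$ from Raič's theorem. For no norm can 3 be replaced by a constant below $0.535$.

## 1. Introduction

The mean central limit theorem measures the error of the normal approximation by the $L^1$-distance between distribution functions. For independent mean zero real variables whose sum has variance 1, Goldstein [12] and Tyurin [16] proved that this distance is at most $\sum_i E|X_i|^3$. The corresponding distance on $\mathbb R^d$, equipped with a norm $\|\cdot\|$, is
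$$\mathcal W(X,Y)=\inf E\|X-Y\|=\sup_h|Eh(X)-Eh(Y)|. \tag{1}$$
The infimum is over couplings, and the supremum is over functions with $|h(x)-h(y)|\le\|x-y\|$. We ask whether the one-dimensional bound extends to $\mathbb R^d$ with a constant independent of $d$. It does, and the constant is also independent of the norm.

**Theorem 1.1.** *Let $X_1,\dots,X_n$ be independent mean zero random vectors in $\mathbb R^d$ with finite second moments. Let $S$ be their sum, $\Sigma$ its covariance and $Z\sim N(0,\Sigma)$. Put $|x|=\langle\Sigma^{-1}x,x\rangle^{1/2}$, the inverse being taken on the range of $\Sigma$. Then, for every norm,*
$$\mathcal W(S,Z)\le 3\sum_{i=1}^nE\Big[\|X_i\|\,|X_i|\min\big(|X_i|,\tfrac32\big)\Big]\le3\sum_{i=1}^nE\big[\|X_i\|\,|X_i|^2\big]. \tag{2}$$

In particular, for $\Sigma=I$ and the Euclidean norm,
$$\mathcal W(S,Z)\le\sum_{i=1}^nE\big[|X_i|^2\min(4.5,\,3|X_i|)\big]\le3\sum_{i=1}^nE|X_i|^3. \tag{3}$$
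Since $\sum_iE|X_i|^2$ is the rank of $\Sigma$, we also have, for any norm and any covariance,
$$\mathcal W(S,Z)\le3Rd\qquad\text{when }\|X_i\|\le R\text{ for all }i. \tag{4}$$
Section 4 shows that the constant in (2) is at least $0.535377\ldots$ for every norm, and that (3) and (4) are of the right order in every dimension.

Earlier bounds contain a logarithm. For the Euclidean norm, Valiant and Valiant [17] proved (4) with $2.7+0.83\log n$ in place of 3. For identically distributed summands with three moments, Gallouët, Mijoule and Swan [11] and Fang, Shao and Xu [9] obtained the rate $n^{-1/2}\log n$. Raič [15] removed $\log n$ at the price of $\log d$, proving the first inequality in (3) with $11.1+0.83\log d$ in place of 3. To our knowledge, that is the best previous bound under third moments.

With fourth moments or bounded summands, Euclidean bounds of another form are available, and these can be smaller in high dimension; see [3, 7, 10, 18]. The analogous question for probabilities of convex sets, that of removing the factor $d^{1/4}$ from Bentkus's bound [2], was recently settled by Ling [14]; see also Zhilova [20]. We do not use these results.

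Our argument resembles that of [12] in form. There the distance is bounded by a sum of functionals, each comparing one summand with its zero bias transform [13], and the functional is controlled through the behavior of the transform on mixtures.

Restricting to the range of $\Sigma$ and changing coordinates, we assume in Sections 1–3 that $\Sigma=I$, so that $|\cdot|$ is the Euclidean norm. Write $\partial_x$ for differentiation in the direction $x$, and let $U$ be uniform on $[0,1]$ and independent of all else. If $X$ has mean zero and distribution $G$, then for smooth $g$ with bounded second derivatives,
$$E\,\partial_Xg(X)=E\,\partial_X^2g(UX)=\int\langle\nabla^2g,dG^*\rangle,\qquad G^*(A)=E[XX^T\mathbf 1(UX\in A)]. \tag{5}$$
When $d=1$, the measure $G^*$ divided by the variance is the zero bias distribution. The matrix form (5) is that of [15, Section 3.1].

A direct comparison of $G$ with $G^*$ fails for $d\ge2$, because the solution of the Stein equation for a Lipschitz function need not have bounded third derivatives [11, 15]. We get around this with mixtures. As recorded for $d=1$ in [12, Theorem 2.1 and Remark 2.1], the map $G\mapsto G^*$ is linear and sends the point mass $\delta_0$ to zero. Mixing with $\delta_0$ therefore lowers the variance without moving the zero bias distribution, which can then be moved separately by a dilation.

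For $s\in[0,1]$, set
$$\theta=1+s+s^2,\qquad q=\frac{1-s}{\theta^2},\qquad \gamma=q\theta\theta'=1-\frac{3s^2}{\theta}, \tag{6}$$
and let $Y_s$ have the mixture distribution
$$\mathcal L(Y_s)=q\,\mathcal L(\theta X)+(1-q)\,\delta_0. \tag{7}$$
The covariance of $Y_s$ is $1-s$ times that of $X$, while its third moments, when they exist, are $1-s^3$ times those of $X$. Thus variance is released for normal smoothing before the skewness changes appreciably. Matching three moments by a variable with a normal component is a known device; see [4, 19]. So is the use of fourth derivatives in place of third ones [8, 15]. Here the matching holds infinitesimally at $s=0$, along a continuous path.

Let $L$ be the class of smooth functions that are 1-Lipschitz for $\|\cdot\|$ and have bounded derivatives of every positive order. Put $P_sh(y)=Eh(y+\sqrt sZ)$. With $U$, $X$ and $Y_s$ independent, define
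$$D_s(G,g)=E\Big[\big(\gamma-(1+2\gamma)(1-U)\big)\,\partial_X^2g(\theta UX)\Big]+\tfrac12E\,\partial_X^2g(Y_s). \tag{8}$$
With $w(x)=\|x\|\,|x|\min(|x|,3/2)$, define
$$B(G)=\frac1{Ew(X)}\int_0^1\sup_{h\in L}|D_s(G,P_sh)|\,ds\qquad(G\ne\delta_0).$$
The supremum is lower semicontinuous in $s$, and hence measurable. Summands that vanish almost surely may be discarded, so Theorem 1.1 is a consequence of the next two statements.

**Proposition 1.1.** *If $X_i$ has distribution $G_i\neq\delta_0$ for each $i$, then*
$$\mathcal W(S,Z)\le\sum_{i=1}^nB(G_i)\,Ew(X_i).$$

**Lemma 1.1.** *For every mean zero distribution $G\ne\delta_0$ with finite second moments,*
$$B(G)\le\tfrac{16}9a_1+\tfrac14a_2+\tfrac78a_3=2.981\ldots.$$

Here $a_j=\int|\varphi^{(j)}|$, where $\varphi$ is the standard normal density on the line. Explicitly,
$$a_1=2\varphi(0)=0.79788\ldots,\quad a_2=4\varphi(1)=0.96788\ldots,\quad a_3=2\varphi(0)+8\varphi(\sqrt3)=1.51001\ldots.$$

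Proposition 1.1 is proved in Section 2. Lemma 1.1 is proved in Section 3, by reduction to an inequality for two points. Section 4 contains the lower bounds, and Section 5 applies (4), with a non-Euclidean norm, to Poisson multinomial distributions. We first record the only estimate on normal smoothing that we need.

**Lemma 1.2.** *For $h\in L$, $s>0$, $j\in\{1,2,3\}$ and $y,u_0,\dots,u_j\in\mathbb R^d$,*
$$|\partial_{u_0}\partial_{u_1}\cdots\partial_{u_j}P_sh(y)|\le a_js^{-j/2}\,\|u_0\|\,|u_1|\cdots|u_j|.$$

*Proof.* The function $f=\partial_{u_0}h$ is bounded by $\|u_0\|$. For $|u|=1$, integration by parts in the direction $u$ gives
$$\partial_u^jP_sf(y)=s^{-j/2}E\big[f(y+\sqrt sZ)H_j(\langle u,Z\rangle)\big],\qquad H_j=(-1)^j\varphi^{(j)}/\varphi.$$
This is at most $a_js^{-j/2}\|u_0\|$ in absolute value. By Banach's theorem [1], a symmetric $j$-linear form $T$ on a Euclidean space satisfies $|T(u_1,\dots,u_j)|\le|u_1|\cdots|u_j|\sup_{|u|=1}|T(u,\dots,u)|$. The claim follows. ∎

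Since derivatives commute, any one of the directions may be the one measured in $\|\cdot\|$.

## 2. Reduction to a single summand

We begin by differentiating along the mixtures (7).

**Lemma 2.1.** *Let $g$ be a fixed smooth function with bounded first and second derivatives. For $0<s<1$, with $X$ and $Y_s$ independent,*
$$\frac d{ds}Eg(Y_s)+\tfrac12E\,\partial_X^2g(Y_s)=D_s(G,g).$$

*Proof.* By (7),
$$Eg(Y_s)=g(0)+q\,\big(Eg(\theta X)-g(0)\big).$$
Since $EX=0$, Taylor's formula and (5) give, respectively,
$$Eg(\theta X)-g(0)=\theta^2E\big[(1-U)\partial_X^2g(\theta UX)\big],\qquad \frac d{d\theta}Eg(\theta X)=\theta\,E\,\partial_X^2g(\theta UX).$$
Hence
$$\frac d{ds}Eg(Y_s)=q'\theta^2E\big[(1-U)\partial_X^2g(\theta UX)\big]+q\theta\theta'\,E\,\partial_X^2g(\theta UX).$$
Now $q\theta\theta'=\gamma$, and differentiating $q\theta^2=1-s$ shows that $q'\theta^2=-1-2\gamma$. This yields (8). ∎

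*Proof of Proposition 1.1.* If $h$ is 1-Lipschitz, then $P_\varepsilon h\in L$ and $|P_\varepsilon h-h|\le\sqrt\varepsilon\,E\|Z\|$. It therefore suffices to take $h\in L$ in (1).

Let $Y_{i,s}$ have distribution (7) with $X_i$ in place of $X$. Take variables with different indices $i$ to be independent of one another and of $X_1,\dots,X_n$. Set
$$\Psi(s_1,\dots,s_n,t)=E\,P_th\Big(\sum_iY_{i,s_i}\Big),\qquad F(s)=\Psi(s,\dots,s,s).$$
Expanding the mixtures writes $\Psi$ as a finite sum, over $J\subset\{1,\dots,n\}$, of the terms
$$\prod_{i\in J}q(s_i)\prod_{i\notin J}(1-q(s_i))\;E\,P_th\Big(\sum_{i\in J}\theta(s_i)X_i\Big).$$
By dominated convergence, $\Psi$ is continuous on $[0,1]^{n+1}$ and continuously differentiable in the interior. As $q(0)=\theta(0)=1$ and $q(1)=0$, we have $F(0)=Eh(S)$ and $F(1)=Eh(Z)$.

Fix $s\in(0,1)$, and put
$$h_i(y)=Eh\Big(y+\sum_{j\ne i}Y_{j,s}\Big),\qquad g_i=P_sh_i.$$
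Then $h_i\in L$. The covariances of the $X_i$ sum to $I$, so the heat equation gives
$$\frac{\partial\Psi}{\partial t}(s,\dots,s,s)=\tfrac12\sum_iE\,\partial_{X_i}^2g_i(Y_{i,s}).$$
The partial derivative of $\Psi$ in $s_i$ at the same point is the derivative of $r\mapsto Eg_i(Y_{i,r})$ at $r=s$. By the chain rule and Lemma 2.1,
$$F'(s)=\sum_iD_s(G_i,P_sh_i).$$
Bounding each term by its supremum over $L$ and integrating over $s$ completes the proof. ∎

**Remark 2.1.** Lemma 2.1 holds whenever $q\theta^2=1-s$ and $\gamma=q\theta\theta'$. The usual choice is $q=1$ and $\theta=\sqrt{1-s}$, for which $\gamma=-1/2$. For $d=1$ and $\sigma^2=EX^2$, it gives
$$D_s=\tfrac12\sigma^2\big(Eg''(Y_s)-Eg''(Y_s^*)\big),$$
which is the comparison made in [12]. The mean of the zero biased variable $Y_s^*$ then produces a term for which Lemma 1.2 gives only the order $1/s$, and this causes the logarithm. In the next section that term appears with the factor $1-\gamma$, which under (6) is of order $s^2$.

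## 3. Bound for the functional

Fix $G$, $h\in L$ and $s\in(0,1)$, and let $g=P_sh$. By (8), $D_s(G,g)=E\Delta(X)$, where
$$\Delta(x)=\int_0^1\big[\gamma(3v-2)-(1-\gamma)(1-v)\big]\,\partial_x^2g(\theta vx)\,dv+\tfrac12E\,\partial_x^2g(Y_s). \tag{9}$$
From (6) we have
$$0\le\gamma\le1,\qquad(1-\gamma)\theta=3s^2,\qquad\gamma\theta^2=(1-s^3)(1+2s)\le1+2s. \tag{10}$$

We give two bounds on $\Delta(x)$, one suited to small $s$ and one to large $s$. The second involves the function
$$m(x,y)=\min\big(\|x\|\,|y|^2,\ \|y\|\,|y|\,|x|\big).$$

**Lemma 3.1.** *For all $x\in\mathbb R^d$,*
$$|\Delta(x)|\le\tfrac43a_1s^{-1/2}\|x\|\,|x| \tag{11}$$
*and*
$$|\Delta(x)|\le a_3s^{-3/2}|x|\Big(\frac{1+2s}{24}\|x\|\,|x|^2+\frac{1-s}4Em(x,X)\Big)+\frac{a_2s}2\|x\|\,|x|^2. \tag{12}$$

*Proof.* Lemma 1.2 gives $|\partial_x^2g|\le a_1s^{-1/2}\|x\||x|$. As $\int_0^1|3v-2|\,dv=5/6$, the total weight in (9) is at most
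$$\tfrac56\gamma+\tfrac12(1-\gamma)+\tfrac12\le\tfrac43.$$
This proves (11).

For (12), put $\psi(v)=\partial_x^2g(\theta vx)$. Using (7), write $\Delta(x)=\gamma I_1+(1-\gamma)I_2+I_3$, where
$$I_1=\tfrac12\psi(0)+\int_0^1(3v-2)\psi(v)\,dv,\qquad I_2=\tfrac12\psi(0)-\int_0^1(1-v)\psi(v)\,dv,$$
$$I_3=\frac q2\,E\big[\partial_x^2g(\theta X)-\partial_x^2g(0)\big].$$
Integration by parts gives
$$I_1=\tfrac12\int_0^1v(1-v)^2\psi''(v)\,dv,\qquad I_2=-\tfrac12\int_0^1(1-v)^2\psi'(v)\,dv.$$
By Lemma 1.2,
$$|\psi''|\le\theta^2a_3s^{-3/2}\|x\||x|^3,\qquad|\psi'|\le\theta a_2s^{-1}\|x\||x|^2.$$
Hence, by (10),
$$\gamma|I_1|\le\frac{1+2s}{24}\,a_3s^{-3/2}\|x\||x|^3,\qquad(1-\gamma)|I_2|\le\frac{a_2s}2\|x\||x|^2.$$

Since $EX=0$, the linear term in the Taylor expansion of $I_3$ vanishes, and so
$$I_3=\frac{1-s}2\,E\big[(1-U)\,\partial_X^2\partial_x^2g(\theta UX)\big].$$
Apply Lemma 1.2 once with $u_0=x$ and once with $u_0=y$, and keep the smaller bound. This gives
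$$|\partial_y^2\partial_x^2g|\le a_3s^{-3/2}|x|\,m(x,y).$$
Therefore $|I_3|\le\frac{1-s}4a_3s^{-3/2}|x|\,Em(x,X)$. Adding the three estimates gives (12). ∎

No relation between the two norms is assumed, so neither entry of the minimum defining $m$ is controlled by $w(x)+w(y)$ on its own. Their minimum is. Let
$$K=\{x:|x|\le3/2\},\qquad\bar w=\tfrac23w\,\mathbf 1_K+w\,\mathbf 1_{K^c}.$$

**Lemma 3.2.** *For $x\in K$ and $y\in\mathbb R^d$,*
$$m(x,y)\le\tfrac13w(x)+\bar w(y).$$

*Proof.* If $y\notin K$, then $m(x,y)\le\frac32\|y\||y|=w(y)$. If $y\in K$, bound the minimum by a geometric mean:
$$m(x,y)\le\big(\|x\||y|^2\big)^{1/3}\big(\|y\||y||x|\big)^{2/3}=w(x)^{1/3}w(y)^{2/3}\le\tfrac13w(x)+\tfrac23w(y).\qquad∎$$

*Proof of Lemma 1.1.* Since $\Delta(0)=0$, consider $x\ne0$, and put $s_x=\min(1,4|x|^2/9)$.

For $s\le s_x$ we use (11). The integral of its right-hand side over $(0,s_x)$ is
$$\tfrac83a_1\|x\||x|\sqrt{s_x}=\tfrac{16}9a_1w(x).$$

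The range $s_x<s<1$ is empty unless $x\in K$, and then $w(x)=\|x\||x|^2$. In this range we use (12) and Lemma 3.2. Because $\frac{1+2s}{24}+\frac{1-s}{12}=\frac18$, we obtain
$$|\Delta(x)|\le a_3s^{-3/2}|x|\Big(\tfrac18w(x)+\tfrac14E\bar w(X)\Big)+\frac{a_2s}2w(x).$$
For $x\in K$ we have $|x|\int_{s_x}^\infty s^{-3/2}ds=3$. The integral of the last bound over $(s_x,1)$ is therefore at most
$$\big(\tfrac38a_3+\tfrac14a_2\big)w(x)+\tfrac34a_3\,E\bar w(X).$$

These majorants do not depend on $h$. Set $A_0=E[w(X)\mathbf 1_K(X)]$ and $A_1=E[w(X)\mathbf 1_{K^c}(X)]$. Integrating over $x$ and using Tonelli's theorem,
$$\begin{aligned}\int_0^1\sup_{h\in L}|D_s(G,P_sh)|\,ds&\le\tfrac{16}9a_1(A_0+A_1)+\big(\tfrac38a_3+\tfrac14a_2\big)A_0+\tfrac34a_3\big(\tfrac23A_0+A_1\big)\\&\le\big(\tfrac{16}9a_1+\tfrac14a_2+\tfrac78a_3\big)(A_0+A_1).\end{aligned}$$
Since $A_0+A_1=Ew(X)$, this proves the lemma, and with it Theorem 1.1. ∎

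## 4. Lower bounds

Let $N$ be a standard normal variable. Given any norm, take $n=1$ and $X_1=\pm x$ with equal probabilities, where $\|x\|=1$. Then $Z=Nx$ and $|X_1|=1$, so the constant in (2) is at least
$$\mathcal W(X_1,Z)=E\big||N|-1\big|=0.535377\ldots.$$
This is the example of [12]. The next two examples have identically distributed summands and nonsingular covariance. Both use the fact that $E\operatorname{dist}(tN,\mathbb Z)\to1/4$ as $t\to\infty$.

For (3), let $\eta$ equal $\pm\ell$ with probability $1/(2\ell^2)$ each, and $0$ otherwise. Let $\xi=(\eta,N_2,\dots,N_d)$, where the $N_j$ are independent standard normal variables, independent of $\eta$. Take the $X_i$ to be independent copies of $\xi/\sqrt n$, so that $\Sigma=I$. The function $h(x)=\operatorname{dist}(x_1,\ell n^{-1/2}\mathbb Z)$ vanishes at $S$, and hence
$$\liminf_{n\to\infty}\frac{\mathcal W(S,Z)}{\sum_iE|X_i|^3}\ge\frac{\ell}{4E|\xi|^3}.$$
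Since $E|\eta|^3=\ell$, Minkowski's inequality shows that the right-hand side tends to $1/4$ as $\ell\to\infty$. So in every dimension the best constant in the third-moment bound (3) lies between $1/4$ and 3, even for identically distributed summands.

For (4), take the $\ell^1$-norm, and let each $X_i$ be uniform on $\{\pm e_1,\dots,\pm e_d\}$, so that $R=1$. The function $h(x)=\sum_j\operatorname{dist}(x_j,\mathbb Z)$ is 1-Lipschitz and vanishes at $S$, while $Eh(Z)\to d/4$ as $n\to\infty$. Thus (4) is sharp to within a factor of 12 for every $d$.

## 5. Poisson multinomial distributions

Let $\xi_1,\dots,\xi_n$ be independent with values in $\{e_1,\dots,e_k\}$, where $k\ge2$, and put $p_{ia}=P(\xi_i=e_a)$. The sum $T=\sum_i\xi_i$ has covariance
$$\sum_{a<b}\omega_{ab}(e_a-e_b)(e_a-e_b)^T,\qquad\omega_{ab}=\sum_ip_{ia}p_{ib}.$$
Let $\sigma^2>0$ be the least eigenvalue of this matrix on $H=\{x:\sum_ax_a=0\}$, and let $Z$ be normal with the mean and covariance of $T$. For $z$ with integer coordinate sum, define $[z]$ by rounding the first $k-1$ coordinates to the nearest integer, with ties rounded upward, and adjusting the last coordinate to preserve the sum.

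Valiant and Valiant [17] used their transport bound to prove $d_{TV}(T,[Z])=O(k^{4/3}\sigma^{-1/3}\log^{2/3}n)$. Bounds free of $n$ followed: $O(k^{7/2}\sigma^{-1/10})$ in [5] and, for another discretization of the normal, $O(k^{7/2}\sigma^{-1}\log^{3/2}\sigma)$ in [6]. Passing from transport to total variation by smoothing, as in [17], but with a norm adapted to $T$, gives the rate $1/\sigma$ with no logarithm.

**Theorem 5.1.** $d_{TV}(T,[Z])\le8k^{5/2}/\sigma$.

*Proof.* We may assume that $\sigma\ge k$. For a nonempty proper subset $A$ of $\{1,\dots,k\}$, evaluating the covariance form at $\mathbf 1_A$ gives
$$\sum_{a\in A,\,b\notin A}\omega_{ab}\ge\sigma^2|A|\,|A^c|/k.$$
The pairs with $\omega_{ab}\ge\sigma^2/k$ therefore form a connected graph. Choose a spanning tree of it. The vectors $e_a-e_b$ along its edges form a basis of the lattice $H\cap\mathbb Z^k$, and we let $\|\cdot\|$ be the $\ell^1$-norm in this basis. Then $\|e_a-e_b\|\le k-1$ for all $a,b$, so that
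$$\|\xi_i-E\xi_i\|\le k-1,\qquad\|z-[z]\|\le k^2/2.$$

Split the indices at random into two classes, by independent fair coins. The part of $\omega_{ab}$ contributed by either class has mean $\omega_{ab}/2$ and variance at most $\omega_{ab}/16$. For a tree edge, Chebyshev's inequality shows that it differs from its mean by $\omega_{ab}/4$ or more with probability at most $k/\sigma^2$. Since $k(k-1)<\sigma^2$, there is a split in which both classes contribute at least $\sigma^2/(4k)$ on every tree edge.

Write $T=T'+T''$ and $Z=Z'+Z''$ according to this split, with $Z'$ and $Z''$ independent. By (4), applied in $H$, both $\mathcal W(T',Z')$ and $\mathcal W(T'',Z'')$ are less than $3k^2$.

Fix a tree edge $ab$. The law of $\xi_i$ is a mixture giving weight $2\min(p_{ia},p_{ib})\ge2p_{ia}p_{ib}$ to the uniform law on $\{e_a,e_b\}$. Let $M$ count the summands of $T'$ drawn from this component, so that $EM\ge\sigma^2/(2k)$. A symmetric binomial law with $M$ trials is within $(M+1)^{-1/2}$ of its unit shift in total variation. Moreover,
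$$E(M+1)^{-1}=\int_0^1Et^M\,dt\le\int_0^1e^{-(1-t)EM}dt\le1/EM.$$
Hence $d_{TV}(T',T'+e_a-e_b)\le\sqrt{2k}/\sigma$.

The vector $Z''$ has an independent normal component along $e_a-e_b$ whose coefficient has variance at least $\sigma^2/(4k)$. Hence $d_{TV}(Z'',Z''+t(e_a-e_b))\le|t|\sqrt k/\sigma$ for all real $t$. Summing over the edges of the tree,
$$d_{TV}(T',T'+x)\le\frac{\sqrt{2k}}\sigma\|x\|\quad(x\in H\cap\mathbb Z^k),\qquad d_{TV}(Z'',Z''+x)\le\frac{\sqrt k}\sigma\|x\|\quad(x\in H).$$

Couple $T''$ with $Z''$, independently of $T'$, so that $E\|T''-[Z'']\|\le3.5k^2$. The first estimate gives
$$d_{TV}(T,T'+[Z''])\le3.5\sqrt2\,k^{5/2}/\sigma.$$
Next, couple $T'$ with $Z'$, independently of $Z''$. Since $T'+[Z'']=[T'+Z'']$, the second estimate gives
$$d_{TV}(T'+[Z''],[Z])\le3k^{5/2}/\sigma.$$
As $3.5\sqrt2+3<8$, the proof is complete. ∎

## 6. Remarks

We do not determine the best constant in (2), which lies in $[0.535,\,2.982]$. In particular, we do not know whether the one-dimensional constant 1 of [12] is valid for every norm.

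For a particular norm, (4) need not be optimal. For the Euclidean norm and identically distributed summands, the bounds of [7, 18] have $\sqrt d$ in place of $d$, together with a power of $\log n$. We also make no claim that the power of $k$ in Theorem 5.1 is optimal.
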